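\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\G}{\mathrm{G}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ddb}{i\partial\bar\partial}
\DeclareMathOperator{\curl}{curl}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Moduli of deformed $\G_2$-instantons]{Moduli of deformed $\G_2$-instantons on Sasaki--Einstein and 3-Sasakian 7-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

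\begin{document}

\begin{abstract}
Lotay and Oliveira found a circle and a 2-sphere of deformed $\G_2$-instantons on the trivial line bundle over any compact 3-Sasakian 7-manifold. We determine the components of the full moduli space which contain these families, and extend the first family to Sasaki--Einstein manifolds. We then construct both families on every line bundle, at sufficiently large scale. For the circle we find the exact range of scales, in terms of intersection numbers on the twistor space. Finally, we show that both families attain universal lower bounds for the mirror volume density.
\end{abstract}

\maketitle

\section{Introduction}

The following equation was proposed in \cite{LL} as a mirror to the calibrated submanifolds of $\G_2$ geometry. All our manifolds are compact and connected.

\begin{definition}
Let $\varphi$ be a coclosed $\G_2$-structure on $X^7$, with dual 4-form $\psi$. A unitary connection $A$ on a Hermitian line bundle $L$ is a \emph{deformed $\G_2$-instanton} if
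\[
\tfrac16F_A^3+F_A\wedge\psi=0 .
\]
We call it \emph{non-trivial} if $F_A^3$ vanishes nowhere. We write $\cM(X,\varphi,L)$ for the space of solutions modulo gauge, and $H^1_A$ for the kernel of $b\mapsto db\wedge(\psi+\frac12F_A^2)$ modulo exact 1-forms.
\end{definition}

A 3-Sasakian 7-manifold carries two nearly parallel $\G_2$-structures: $\varphi^{ts}$, which induces the 3-Sasakian metric, and the squashed structure $\varphi^{np}$. The main theorem of Lotay and Oliveira \cite[Theorem 1.3]{LO} gives a circle of non-trivial solutions for $\varphi^{ts}$, and a 2-sphere for $\varphi^{np}$, on the trivial bundle $L_0$. These are found within a three-parameter ansatz, so they give only lower bounds for the dimension of the moduli space. Non-trivial bundles are treated in \cite{LO} on one Aloff--Wallach space, by a method that needs the harmonic curvature form to have constant norm.

\subsection{Main results}
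Suppose that $d\varphi=4\psi$, and let $\cK=\{a\in\Omega^1(X): *(da\wedge\psi)=6a\}$. Elements of $\cK$ have constant length, and those of length one are the contact forms of the Sasaki--Einstein structures compatible with $\varphi$.

\begin{theorem}\label{thm:A}
\begin{itemize}
\item[(a)] Let $d\varphi=4\psi$ and $d=\dim\cK\geq1$. The connections $\frac{\sqrt3}{2}i\eta$, for $\eta\in\cK$ of length one, form a sphere $S^{d-1}$ of non-trivial solutions which is open and closed in $\cM(X,\varphi,L_0)$.
\item[(b)] On any 3-Sasakian 7-manifold, the 2-sphere of \cite{LO} is a connected component of $\cM(X,\varphi^{np},L_0)$.
\end{itemize}
In both cases $H^1_A$ is the tangent space to the sphere at $A$.
\end{theorem}

Thus the circle of \cite{LO} is a whole component unless $X$ has constant curvature. On the round $S^7$ it lies in a component which is a 6-sphere.

Now let $L$ be any line bundle on a 3-Sasakian $X$, with Reeb fields $\xi_1,\xi_2,\xi_3$. The scale then matters, so we consider $r^3\varphi^{ts}$ and $r^3\varphi^{np}$ for $r>0$; the normalisation of \cite{LO} is $r=1$. Call a connection \emph{Reeb-invariant} if its curvature is preserved by $\cos\vartheta\,\xi_1+\sin\vartheta\,\xi_2$ for some $\vartheta$. The circles of \cite{LO} have this property. The twistor space $W=X/\xi_1$ is a projective orbifold with K\"ahler form $\omega=\frac12d\eta_1$, and the harmonic form $\alpha$ in $-2\pi c_1(L)$ descends to it. Put
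\begin{equation}\label{eq:T}
m(L)=\max\Big\{\sup_C\frac{|\alpha\cdot C|}{\omega\cdot C},\ 3\sup_D\frac{|\alpha\cdot\omega\cdot D|}{\omega^2\cdot D}\Big\},\qquad T(L)=\frac{m(L)^2}{3}+\frac{\alpha^2\cdot\omega}{\omega^3},
\end{equation}
where $C$ and $D$ run over the irreducible curves and surfaces in $W$. Both numbers are finite, and $T(L_0)=0$.

\begin{theorem}\label{thm:B}
Let $L$ be any Hermitian line bundle on any 3-Sasakian 7-manifold $X$.
\begin{itemize}
\item[(a)] If $r^4>T(L)$, the Reeb-invariant points of $\cM(X,r^3\varphi^{ts},L)$ are the connection with harmonic curvature and a circle of non-trivial solutions. If $r^4\le T(L)$, the connection with harmonic curvature is the only one. If $T(L)>0$, the supremum of the curvature on the circle tends to infinity as $r^4\downarrow T(L)$.
\item[(b)] For all large $r$, the space $\cM(X,r^3\varphi^{np},L)$ has a connected component which is a 2-sphere of non-trivial solutions.
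\end{itemize}
\end{theorem}

\begin{remark}
We compute $T(L)$ on the 3-Sasakian Eschenburg spaces in Example \ref{ex:E}. It vanishes on the Aloff--Wallach space, in agreement with \cite{LO}. On all the others it is positive for every non-trivial $L$. So the restriction on $r$ in (a) is real.
\end{remark}

The \emph{mirror volume density} \cite{KY2} of a connection with $F_A=if$ is $V=\det(1+f)^{1/2}$, where $f$ is viewed as a skew endomorphism.

\begin{theorem}\label{thm:C}
Let $A$ be a non-flat deformed $\G_2$-instanton on $L_0$, where $d\varphi=4\psi$, and define $\sigma_2$ by $f^2\wedge\varphi=2\sigma_2\,\mathrm{vol}$. Then one of the following holds.
\begin{itemize}
\item $\sigma_2>0$ and $V\geq8$ everywhere. In this case $V\equiv8$ if and only if $A$ lies on the sphere of Theorem \ref{thm:A}(a).
\item $\sigma_2\leq0$ everywhere and $\max V\geq32/5$. The 2-sphere of \cite{LO}, after rescaling, has $V\equiv32/5$.
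\end{itemize}
\end{theorem}

\begin{remark}
We do not determine the entire moduli space. In particular, we do not exclude other components on $L_0$, or solutions below the threshold which are not Reeb-invariant. We also do not know the optimal range of $r$ in Theorem \ref{thm:B}(b).
\end{remark}

\begin{remark}
The deformation theory we use is due to Kawai and Yamamoto \cite{KY1}. Kawai \cite{Ka} obtained solutions at large scale on holonomy $\G_2$ manifolds by perturbing a $\G_2$-instanton. Theorem \ref{thm:B}(b) follows that idea, but starts from the obstructed solutions of \cite{LO}. Non-compact examples were found by Fowdar \cite{Fo}. Theorem \ref{thm:B}(a) rests on the numerical criterion for deformed Hermitian-Yang--Mills connections, conjectured in \cite{CJY} and established for smooth projective manifolds through \cite{Ch,DP,CLT}. We deduce the orbifold case that we need.
\end{remark}

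\subsection{Summary}
Section \ref{sec:2} collects the geometry we need. Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C} are proved in sections \ref{sec:3}, \ref{sec:4} and \ref{sec:5} respectively. Throughout, $(i,j,k)$ is a cyclic permutation of $(1,2,3)$, and sums are always displayed.

\section{Nearly parallel and 3-Sasakian geometry}\label{sec:2}

\subsection{The curl operator}
Let $d\varphi=4\psi$, so that $\mathrm{Ric}=6g$ and $b^1(X)=0$. The operator $\curl a=*(da\wedge\psi)$ is self-adjoint and has coclosed image. The next lemma is known; see for example \cite{LS}.

\begin{lemma}\label{lem:curl}
If $a$ is coclosed, then $\|(\curl-2)a\|^2=\|da\|^2+4\|a\|^2\geq16\|a\|^2$. If $a\in\cK$, then $a$ is Killing, $da=2\iota_a\varphi$, and $|a|$ is constant.
\end{lemma}

\begin{proof}
Every 2-form satisfies $|f|^2\mathrm{vol}=|f\wedge\psi|^2\mathrm{vol}-f^2\wedge\varphi$, and Stokes' theorem gives
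\begin{equation}\label{eq:stokes}
\int_X(da)^2\wedge\varphi=4\langle a,\curl a\rangle .
\end{equation}
This proves the equality. By Bochner's formula $\|da\|^2\geq12\|a\|^2$, with equality only for Killing forms. If $a\in\cK$, equality holds. The $\Lambda^2_7$-part of $da$ is then $2\iota_a\varphi$, which already has squared norm $12\|a\|^2$. So $\nabla a=\iota_a\varphi$, and $|a|$ is constant.
\end{proof}

Hence the spectrum of $\curl$ on coclosed forms avoids $(-2,6)$. The space $\cK$ corresponds to the Killing spinors orthogonal to the one defining $\varphi$. Thus $\dim\cK\leq2$ unless $X$ has constant curvature, and $\dim\cK=7$ on the round $S^7$ \cite{FKMS}. A unit $\eta\in\cK$, with dual vector field $\xi$, gives a Sasaki--Einstein structure with
\begin{equation}\label{eq:SE}
\varphi=\eta\wedge\omega+\Re\Omega,\quad \psi=\tfrac12\omega^2-\eta\wedge\Im\Omega,\quad d\eta=2\omega,\quad d\Omega=4i\eta\wedge\Omega .
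\end{equation}

\subsection{The equation}
Write $F_A=ir^2f$. Since $b^1(X)=0$, the space $\cM(X,r^3\varphi,L)$ is identified with the set of closed 2-forms $f$ in the class $-2\pi c_1(L)/r^2$ such that
\begin{equation}\label{eq:main}
f\wedge\psi=\tfrac16f^3 .
\end{equation}
Suppose that $\lambda_1,\lambda_2,\lambda_3$ are real, with elementary symmetric functions satisfying $\sigma_1=\sigma_3$. Then $\prod(1+i\lambda_j)=1-\sigma_2$, so the \emph{phase} $\Theta=\sum\arctan\lambda_j$ is $0$ or $\pm\pi$. If $\Theta=0$, then $\sigma_2\leq0$. If $\Theta=\pm\pi$, then all $\pm\lambda_j$ are positive and $\lambda_i\lambda_j>1$. In every case $\lambda_i\lambda_j\neq1$.

\subsection{3-Sasakian manifolds}
We use the conventions of \cite{LO}; see \cite{BG} for background. The fields $\xi_i$ satisfy $[\xi_i,\xi_j]=2\xi_k$ and generate an $\SU(2)$ action with quotient a 4-orbifold $Z$. Let $\nu$ be the pullback of the volume form of $Z$, and write $\eta_{jk}=\eta_j\wedge\eta_k$. There are horizontal self-dual forms $\omega_i$ with $\omega_a\wedge\omega_b=2\delta_{ab}\nu$ and
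\begin{equation}\label{eq:str}
d\eta_i=-2\omega_i-2\eta_{jk},\qquad d\omega_i=2\omega_j\wedge\eta_k-2\eta_j\wedge\omega_k .
\end{equation}
The two nearly parallel structures are
\[
\varphi^{ts}=-\eta_{123}-\eta_1\wedge\omega_1-\eta_2\wedge\omega_2+\eta_3\wedge\omega_3,\qquad
\varphi^{np}=5^{-3/2}\eta_{123}-5^{-1/2}\textstyle\sum\eta_i\wedge\omega_i .
\]
The first has $d\varphi^{ts}=4\psi^{ts}$ and $\eta_1,\eta_2\in\cK$, and is preserved by $\xi_3$. The second is preserved by $\SU(2)$ and has $\psi^{np}=\nu-\frac15\sum\eta_{jk}\wedge\omega_i$. Harmonic 2-forms on $X$ are pullbacks of anti-self-dual forms on $Z$ \cite{GS}.

For the rest of this subsection we use the 3-Sasakian metric. Let $\cL_i$ be the Lie derivative along $\xi_i$. On horizontal forms, $d=d_H+\sum\eta_i\wedge\cL_i$. Let $P$ denote $d_H$ on functions, and let $\Delta_H=P^*P=\Delta+\sum\xi_i^2$. On horizontal 1-forms put $J_i\beta=*_H(\beta\wedge\omega_i)$. Then
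\begin{equation}\label{eq:J}
J_i^2=-1,\quad J_iJ_j=J_k,\quad[\cL_a,J_b]=[J_a,J_b],\quad d_H\beta\wedge\omega_i=(P^*J_i\beta)\,\nu .
\end{equation}
We need a spectral gap, of the kind studied by Nagy and Semmelmann \cite{NS}.

\begin{lemma}\label{lem:gap}
On functions with $-\sum\xi_i^2=n(n+2)$, where $n\geq0$ is an integer, the spectrum of $\Delta_H$ lies in $\{4n\}\cup[8n+16,\infty)$.
\end{lemma}

\begin{proof}
Choose an eigenfunction $v$ with $\xi_1v=inv$, and write $\Delta v=p(p+6)v$ with $p\geq0$. It suffices to show that $p=n$ or $p\geq n+2$. The function $\rho^pv$ is harmonic on the Ricci-flat K\"ahler cone determined by $\xi_1$, where $\rho$ is the radius. Let $\sigma=\bar\partial(\rho^pv)$. If $\sigma=0$, then $p=n$. Otherwise, use
\[
\nabla^*\nabla\sigma=0,\qquad \nabla_{\rho\partial_\rho}\sigma=(p-1)\sigma,\qquad\nabla_{\xi_1}\sigma=i(n+1)\sigma .
\]
Let $\nabla'$ and $\nabla''$ be the $(1,0)$ and $(0,1)$ parts of $\nabla$ along $\ker\eta_1$. Integrating over $\rho=1$ gives
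\[
(p-1)(p+5)\|\sigma\|^2=(n+1)^2\|\sigma\|^2+\|\nabla'\sigma\|^2+\|\nabla''\sigma\|^2 .
\]
Commuting derivatives gives $\|\nabla'\sigma\|^2-\|\nabla''\sigma\|^2=6(n+1)\|\sigma\|^2$, because the curvature term is the Ricci tensor of the cone. Hence $(p-1)(p+5)\geq(n+1)(n+7)$, and so $p\geq n+2$.
\end{proof}

\section{Moduli spaces}\label{sec:3}

\subsection{The Sasaki--Einstein case}
By \eqref{eq:SE}, the form $f=\sqrt3\,\omega=\frac{\sqrt3}{2}d\eta$ solves \eqref{eq:main}, and $f^3$ vanishes nowhere.

\begin{proposition}\label{prop:SE}
At this solution, $H^1_A=\cK\cap\eta^\perp$.
\end{proposition}

\begin{proof}
The form $\varphi'=\eta\wedge\omega-\Re\Omega$ is a $\G_2$-structure with the same metric and orientation as $\varphi$. It has $\psi'=\frac12\omega^2+\eta\wedge\Im\Omega$ and $d\varphi'=4\psi'$. We have $\psi-\frac12f^2=-\frac12(\psi+3\psi')$. So for coclosed $b$ the linearised equation is $\curl b+3\curl'b=0$, that is,
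\[
-3(\curl'-2)b=(\curl-2)b+8b .
\]
Apply Lemma \ref{lem:curl} to both structures. It shows that $\|(\curl'-2)b\|=\|(\curl-2)b\|\geq4\|b\|$. Therefore
\[
3\|(\curl-2)b\|\leq\|(\curl-2)b\|+8\|b\|\leq3\|(\curl-2)b\| .
\]
Equality forces $(\curl-2)b=4b$, so $b\in\cK$. The hyperplane $\cK\cap\eta^\perp$ lies in the kernel, since it is tangent to a family of solutions. The form $\eta$ does not, since $\curl\eta=\curl'\eta=6\eta$.
\end{proof}

\subsection{The squashed case}
The 2-sphere of \cite{LO} is the $\SU(2)$-orbit of $f=\sqrt{3/20}\,d\eta_1$. By \eqref{eq:str},
\begin{equation}\label{eq:psit}
5(\psi^{np}-\tfrac12f^2)=2\nu-\textstyle\sum c_i\,\eta_{jk}\wedge\omega_i,\qquad(c_1,c_2,c_3)=(4,1,1).
\end{equation}

\begin{proposition}\label{prop:np}
At this solution, $H^1_A$ is spanned by $\eta_2$ and $\eta_3$.
\end{proposition}

\begin{proof}
Let $b$ be in the kernel. Write $db=h+\sum\eta_i\wedge B_i+\sum w_i\eta_{jk}$ with $h$ and $B_i$ horizontal, and define $h_i$ by $h\wedge\omega_i=2h_i\nu$. By \eqref{eq:psit}, the linearised equation is
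\begin{equation}\label{eq:lin}
w_i=c_ih_i,\qquad\textstyle\sum c_iJ_iB_i=0 .
\end{equation}
Since $db$ is closed, \eqref{eq:str} gives
\begin{equation}\label{eq:bianchi}
\textstyle\sum\xi_iw_i=0,\qquad Pw_i=2B_i-\cL_jB_k+\cL_kB_j,\qquad d_HB_i=\cL_ih+2w_k\omega_j-2w_j\omega_k .
\end{equation}

\emph{Step 1: a closed system for $w$.} Wedge the last equation with $\omega_j$ and with $\omega_k$, using \eqref{eq:J}:
\[
P^*J_jB_i=2(\xi_ih_j-2h_k+2w_k),\qquad P^*J_kB_i=2(\xi_ih_k+2h_j-2w_j).
\]
By \eqref{eq:lin}, $c_iB_i=c_jJ_kB_j-c_kJ_jB_k$. So if $q_i=P^*B_i$ and $u=\xi_2w_3-\xi_3w_2$, then
\[
q_1=\tfrac12u+\tfrac32w_1,\qquad q_2=\tfrac12\xi_3w_1-8\xi_1w_3,\qquad q_3=8\xi_1w_2-\tfrac12\xi_2w_1 .
\]
The second equation in \eqref{eq:bianchi} gives $\Delta_Hw_i=2q_i-\xi_jq_k+\xi_kq_j$. Put $\Box=\Delta_H-8\xi_1^2-\frac12(\xi_2^2+\xi_3^2)$. Using the commutation relations and $\sum\xi_iw_i=0$, we obtain
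\[
\Box w_1=3w_1-15u,\qquad\Box w_2=-15\xi_1w_3-\tfrac32\xi_3w_1,\qquad\Box w_3=15\xi_1w_2+\tfrac32\xi_2w_1 .
\]
Let $z_\pm=w_2\pm iw_3$. The operators $E_\pm=\xi_2\mp i\xi_3$ change the weight, meaning the eigenvalue of $-i\xi_1$, by $\pm2$. Then
\begin{equation}\label{eq:sys}
(\Box-3)w_1=-15u,\qquad(\Box\mp15i\xi_1)z_\pm=\pm\tfrac{3i}{2}E_\mp w_1,\qquad E_\pm z_\pm=-\xi_1w_1\pm iu .
\end{equation}

\emph{Step 2: $w_1=0$.} Project \eqref{eq:sys} to a joint eigenspace on which $\Delta_H=\lambda$ and $-\sum\xi_i^2=N=n(n+2)$. Take the components of weight $\ell$ in $w_1$ and $u$, and of weight $\ell\mp2$ in $z_\pm$. Suppose that this component of $w_1$ is non-zero, so that $|\ell|\leq n$ and $\ell\equiv n$ mod 2. With $\mu=\lambda+\frac12N+\frac{15}2\ell^2$, the first two equations become
\[
(\mu-3)w_1=-15u,\qquad(\mu\mp15\ell)z_\pm=\pm\tfrac{3i}2E_\mp w_1 .
\]
Apply $E_\pm$ to the latter, and use $E_\pm E_\mp w_1=-(N-\ell^2\pm2\ell)w_1$:
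\[
(\mu\mp15\ell)(\pm u-\ell w_1)=\mp\tfrac32(N-\ell^2\pm2\ell)w_1 .
\]
The difference of these two equations is $2\mu u=-3yw_1$, where $y=N+9\ell^2$. Hence
\begin{equation}\label{eq:disp}
2\mu(\mu-3)=45y .
\end{equation}
If $n=0$, then $u=0$ and so $\lambda=3$. If $n=1$, then \eqref{eq:disp} gives $\mu=18$ and $\lambda=9$. If $(n,\ell)=(2,0)$, it gives $\mu=15$ and $\lambda=11$. Lemma \ref{lem:gap} excludes all three. In every other case $4n+3\ell^2\geq15$, so $\mu=\lambda+3\ell^2+\frac12y\geq15+\frac12y$. Then
\[
2\mu(\mu-3)-45y\geq\tfrac12(y^2-36y+720)>0,
\]
which contradicts \eqref{eq:disp}.

\emph{Step 3: reduction to $w=0$.} Now \eqref{eq:sys} gives $u=0$ and $E_+z_+=0$. So $z_+$ is a sum of highest weight vectors, and $\langle-i\xi_1z_+,z_+\rangle\geq0$. Pairing $(\Box-15i\xi_1)z_+=0$ with $z_+$ shows that $z_+$ is constant. The forms $\eta_2,\eta_3$ satisfy \eqref{eq:lin}, and by subtracting a combination of them we may assume that $w=0$.

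\emph{Step 4: $db=0$.} The form $b$ is now closed along the $\SU(2)$-orbits. After subtracting the differential of its orbitwise primitive of mean zero, it is horizontal. Then $B_i=\cL_ib$. By \eqref{eq:J}, $\cL_a-J_a$ commutes with every $J_b$. So the operator
\[
Q=J_2(\cL_2-J_2)+J_3(\cL_3-J_3)=J_2\cL_2+J_3\cL_3+2
\]
is symmetric and anticommutes with $J_1$. It also commutes with $\cL_1$. Equation \eqref{eq:lin} reads $(4J_1\cL_1+Q)b=2b$, and squaring gives $(-16\cL_1^2+Q^2)b=4b$. The eigenvalues of $\cL_1$ lie in $i\mathbb{Z}$, so $\cL_1b=0$. Therefore $\sum J_iB_i=0$. Together with $w_i=h_i=0$, this says that $db\wedge\psi^{np}=0$. Lemma \ref{lem:curl}, applied to a rescaling of $\varphi^{np}$, gives $db=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
For coclosed $a$ let $\mathcal{E}(a)=*(f\wedge\psi-\frac16f^3)$, where $f=da$. This is again coclosed. At the solutions above, $\psi-\frac12f^2$ is a $\G_2$ 4-form up to sign, so the deformation complex is elliptic \cite{KY1}. Hence the linearisation of $\mathcal{E}$ is self-adjoint and Fredholm between H\"older spaces of coclosed forms, with kernel $H^1_A$. By the implicit function theorem, the nearby solutions lie on a manifold of dimension $\dim H^1_A$. By Propositions \ref{prop:SE} and \ref{prop:np}, this manifold contains an open piece of a sphere of solutions of the same dimension. So the sphere is open in the moduli space. It is closed because it is compact.
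\end{proof}

\section{Non-trivial line bundles}\label{sec:4}

\subsection{Large scales}
\begin{proof}[Proof of Theorem \ref{thm:B}(b)]
Let $a_0=\sqrt{3/20}\,\eta_1$. The kernel $\mathcal{N}$ at $a_0$ is the tangent space to the $\SU(2)$-orbit, by Proposition \ref{prop:np}. Define $\mathcal{E}_s(a)$ as above, but with $f=s\alpha+da$ and $s=r^{-2}$. This map is $\SU(2)$-equivariant. For small $s$, the implicit function theorem gives a unique $a_s\in a_0+\mathcal{N}^\perp$ near $a_0$ with $\mathcal{E}_s(a_s)\in\mathcal{N}$.

Let $K$ be any field in $\mathfrak{su}(2)$. Since $K$ preserves $\varphi^{np}$, the form $\iota_K\psi^{np}$ is a multiple of $d\iota_K\varphi^{np}$. So every closed $f$ satisfies
\[
\int_X\iota_Kf\wedge(f\wedge\psi^{np}-\tfrac16f^3)=-\tfrac12\int_Xf^2\wedge\iota_K\psi^{np}=0 .
\]
At $s=0$ we have $\iota_Kf=\cL_Ka_0-d(a_0(K))$, so the projections of the forms $\iota_Kf$ span $\mathcal{N}$. This remains true for small $s$. Hence $\mathcal{E}_s(a_s)=0$. The solution is smooth by ellipticity, and non-trivial by continuity.

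The set $a_0+\mathcal{N}^\perp$ is a slice for the action near $a_0$. So the solutions near the orbit of $a_0$ form exactly the orbit of $a_s$. By uniqueness, $a_s$ has the same stabiliser as $a_0$, and its orbit is a 2-sphere.
\end{proof}

\subsection{Transverse deformed Hermitian-Yang--Mills connections}
Consider a Sasaki--Einstein structure \eqref{eq:SE}.

\begin{lemma}\label{lem:basic}
A closed 2-form $f$ with $\cL_\xi f=0$ solves \eqref{eq:main} if and only if it is basic, of type $(1,1)$, and
\begin{equation}\label{eq:dHYM}
f^3=3f\wedge\omega^2 .
\end{equation}
The phase of its eigenvalues relative to $\omega$ is then constant. Two solutions with the same phase and the same basic class are equal.
\end{lemma}

\begin{proof}
Applying $\cL_\xi$ to \eqref{eq:main} once and twice gives $f\wedge\eta\wedge\Omega=0$. So $f=\eta\wedge\beta+f_H$, where $\beta$ and $f_H$ are horizontal and $f_H$ has type $(1,1)$. The equation becomes $f_H^3=3f_H\wedge\omega^2$ and $\beta\wedge(f_H^2-\omega^2)=0$. The first says $\sigma_1=\sigma_3$. Hence $\lambda_i\lambda_j\neq1$, and the second gives $\beta=0$. The converse is clear, and $\Theta$ is constant by continuity.

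Cohomologous solutions differ by $\ddb v$ with $v$ basic, by the transverse $\partial\bar\partial$-lemma. Suppose that their phases agree. Integrating the derivative of $\Theta$ along the segment between them gives a linear transversely elliptic equation for $v$ with no zeroth order term. So $v$ is constant by the strong maximum principle.
\end{proof}

We shall use two existence theorems, which we state in complex dimension three.
\begin{itemize}
\item \cite[Corollary 1.5]{FZ}. On a compact Sasakian 7-manifold, let $f_0$ be a transverse K\"ahler form with $f_0^2-\omega^2>0$ and $[f_0]^3=3[f_0][\omega]^2$. Then $[f_0]$ contains a solution of \eqref{eq:dHYM}.
\item \cite[Corollary 1.5]{CLT}. Let $Y$ be a smooth projective threefold, $\beta$ a K\"ahler class, $\gamma$ a real $(1,1)$-class, and $\theta\in(0,\pi)$. Put $I_p=\Re(\gamma+i\beta)^p-\cot\theta\,\Im(\gamma+i\beta)^p$. Suppose that $I_3=0$, that $I_1$ is positive on all curves, and that $I_2$ is positive on all surfaces. Then for any K\"ahler form in $\beta$, there is a form in $\gamma$ whose relative eigenvalues $\hat\lambda_j$ satisfy $\sum\operatorname{arccot}\hat\lambda_j=\theta$.
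\end{itemize}

\begin{proposition}\label{prop:crit}
Suppose that $\xi$ is quasi-regular, with quotient $W$. A real basic $(1,1)$-class $\kappa$ contains a solution of \eqref{eq:dHYM} of phase $\pi$ if and only if $\kappa^3=3\kappa\cdot\omega^2$ and there is $\delta>0$ with
\begin{equation}\label{eq:stab}
\kappa\cdot C\geq\delta\,\omega\cdot C,\qquad\kappa^2\cdot D\geq(1+\delta)\,\omega^2\cdot D
\end{equation}
for all irreducible curves $C$ and surfaces $D$ in $W$.
\end{proposition}

\begin{proof}
A solution of phase $\pi$ has $\lambda_j>0$ and $\lambda_i\lambda_j>1$, so necessity follows from compactness. For sufficiency, we solve an equation with a slightly different phase on a smooth cover of $W$, and then descend.

\emph{Step 1: a smooth cover.} This is an instance of the construction in \cite{KV}. The cone $\hat X$ over $X$ embeds $\C^*$-equivariantly as a closed submanifold of some $\C^M\setminus\{0\}$, where $\C^*$ acts with positive weights $d_1,\dots,d_M$ \cite{BG}. Let $\Phi:\C^M\to\C^M$ have as components generic homogeneous polynomials of degrees $d_1,\dots,d_M$. Then $\Phi$ is finite, and it is transverse to $\hat X$ by Sard's theorem. So a connected component $Y$ of $\Phi^{-1}(\hat X)/\C^*\subset\mathbb{CP}^{M-1}$ is a smooth projective threefold, with a finite surjection $\varpi:Y\to W$. Basic forms on $X$ pull back to smooth forms on $Y$. The form $\varpi^*\omega$ is semipositive, and its class is a positive multiple of the hyperplane class. Let $\chi$ be a K\"ahler form in this class.

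\emph{Step 2: a solution on the cover.} Let $\chi_\epsilon=\varpi^*\omega+\epsilon\chi$ and $\beta=[\chi_\epsilon]=(1+\epsilon)\varpi^*[\omega]$. We also write $\kappa$ for $\varpi^*\kappa$. For small $\epsilon>0$ we have $(1+\epsilon)^2<1+\delta$, and we can define $\theta\in(0,\pi)$ by $\kappa^3-3\kappa\beta^2=2\cos\theta\,\beta^3$. For $\gamma=(\kappa+\cos\theta\,\beta)/\sin\theta$ we find
\[
I_1=\frac{\kappa}{\sin\theta},\qquad I_2=\frac{\kappa^2-\beta^2}{\sin^2\theta},\qquad I_3=\frac{\kappa^3-3\kappa\beta^2-2\cos\theta\,\beta^3}{\sin^3\theta}=0 .
\]
Since $\varpi$ is finite, \eqref{eq:stab} gives the required positivity of $I_1$ and $I_2$. Let $\hat f\in\gamma$ be the form given by \cite{CLT} for $\chi_\epsilon$, and put $x_j=\operatorname{arccot}\hat\lambda_j$. The form $f_Y=\sin\theta\,\hat f-\cos\theta\,\chi_\epsilon$ lies in $\kappa$, and its eigenvalues are $\sin(\theta-x_j)/\sin x_j>0$. Their pairwise products exceed $1$, because
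\[
\sin(\theta-x_i)\sin(\theta-x_j)-\sin x_i\sin x_j=\sin\theta\,\sin x_k>0 .
\]

\emph{Step 3: descent.} For a semipositive form $\tau$, let $\Gamma(\tau)$ be the set of semipositive $(1,1)$-forms whose square is at least $\tau^2$ on every complex 2-plane. At each point this set is closed and stable under adding semipositive forms. It is convex by Minkowski's determinant inequality. By Step 2 and compactness, there is $e>0$ with $f_Y-4e\chi_\epsilon\in\Gamma(\chi_\epsilon)$. Hence $f_Y-4e\varpi^*\omega\in\Gamma(\varpi^*\omega)$.

Write $f_Y=\varpi^*f_0+\ddb u$ with $f_0\in\kappa$ basic. Lift $u$ to the cone over $Y$, and let $v$ be its average over the fibres of $\Phi$, counted with multiplicity. Then $v$ is a continuous basic function. The current $S=f_0+\ddb v$ is the normalised direct image of $f_Y$, so it has locally integrable coefficients. By convexity, $S-4e\omega\in\Gamma(\omega)$ almost everywhere.

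We smooth $v$ by Richberg's method \cite[Chapter I, \S5.E]{De}. Cover $W$ by finitely many balls $U'_a\Subset U_a$, relatively compact in orbifold charts with unitary group actions. Choose invariant functions $t_a\leq0$ which equal $0$ on $U'_a$ and $-1$ near $\partial U_a$. Choose $e'>0$ with $e'\,\ddb t_a\geq-e\omega$. Let $v_a$ be a radial mollification of $v$ in the $a$th chart. If its radius is small enough, then $|v_a-v|<e'/4$ on $U_a$. Moreover $f_0+\ddb v_a-3e\omega\in\Gamma(\omega)$ there, by convexity and the continuity of $f_0$ and $\omega$. A regularised maximum $\tilde v$ of the functions $v_a+e't_a$ is then smooth and basic. Its complex Hessian dominates a convex combination of theirs, so $f_0+\ddb\tilde v-2e\omega\in\Gamma(\omega)$.

Thus $f_0+\ddb\tilde v$ satisfies the hypotheses of \cite{FZ}, and $\kappa$ contains a solution. Its phase is $\pi$, since $\kappa^2\cdot\omega>0$ excludes phase $0$ and $\kappa\cdot\omega^2>0$ excludes phase $-\pi$.
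\end{proof}

\subsection{The threshold}
\begin{proof}[Proof of Theorem \ref{thm:B}(a)]
The flow of $\xi_3$ preserves $\varphi^{ts}$ and $\alpha$, and permutes transitively the fields $\cos\vartheta\,\xi_1+\sin\vartheta\,\xi_2$. So it suffices to consider $\xi=\xi_1$. The basic cohomology in degree two is spanned by $\omega$ and the harmonic 2-forms on $X$. By Lemma \ref{lem:basic}, an invariant solution therefore has basic class $\kappa=c\omega+\alpha/r^2$ for some real $c$.

Put $q=-\alpha^2\cdot\omega/\omega^3\geq0$. Since $\alpha\cdot\omega^2=\alpha^3=0$, the condition $\kappa^3=3\kappa\cdot\omega^2$ says that
\[
c=0\qquad\text{or}\qquad c^2=3(1+q/r^4).
\]
If $c=0$, then $\kappa\cdot\omega^2=0$, so the phase is $0$. The form $\alpha/r^2$ is a solution of phase $0$, as its eigenvalues have the form $(0,\lambda,-\lambda)$. By Lemma \ref{lem:basic} it is the only one. If $c\neq0$, then $\kappa^2\cdot\omega=(c^2-q/r^4)\omega^3>0$, so the phase is $\pm\pi$ according to the sign of $c$. Replacing $\xi$ by $-\xi$ if necessary, we may take $c>0$.

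We now evaluate \eqref{eq:stab}. The class of a surface $D$ is a multiple of $\omega$ plus a class pulled back from $Z$. Hence $\alpha^2\cdot D=-q\,\omega^2\cdot D$, and
\begin{equation}\label{eq:ratios}
\frac{\kappa\cdot C}{\omega\cdot C}=c+\frac{\alpha\cdot C}{r^2\,\omega\cdot C},\qquad
\frac{\kappa^2\cdot D}{\omega^2\cdot D}-1=\frac{2c}{3}\Big(c+\frac{3\,\alpha\cdot\omega\cdot D}{r^2\,\omega^2\cdot D}\Big).
\end{equation}
An element of $\SU(2)$ reversing $\xi_1$ acts antiholomorphically on $W$, fixing $\alpha$ and reversing $\omega$. So each of the two ratios involving $\alpha$ takes a set of values which is symmetric about $0$. Thus \eqref{eq:stab} holds if and only if $c>m(L)/r^2$, that is, $r^4>T(L)$.

By Proposition \ref{prop:crit} and Lemma \ref{lem:basic}, each Reeb field in the circle has exactly one invariant solution of phase $\pi$ when $r^4>T(L)$, and none otherwise. This solution is non-trivial. It determines the Reeb field, which spans its kernel and whose sign is fixed by positivity. So these solutions form a circle.

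Finally, suppose that the eigenvalues stay below a constant $\Lambda$ along a sequence with $r^4\downarrow T(L)>0$. Then $\lambda_j\geq1/\Lambda$ and $\lambda_i\lambda_j-1=(\lambda_i+\lambda_j)/\lambda_k\geq2/\Lambda$. So \eqref{eq:stab} holds with a fixed $\delta$. By \eqref{eq:ratios}, this contradicts $c-m(L)/r^2\to0$.
\end{proof}

\begin{example}\label{ex:E}
Let $p_1\leq p_2\leq p_3$ be pairwise coprime positive integers, and put $s=p_1p_2+p_2p_3+p_3p_1$. The 3-Sasakian quotient $X$ of $S^{11}$ by the circle with these weights is an Eschenburg space with $H^2(X,\mathbb{Z})=\mathbb{Z}$ \cite{BGM}. Its twistor space is
\[
W=\{(z,w)\in\C^3\times\C^3:\ z\neq0,\ w\neq0,\ \textstyle\sum p_jz_jw_j=0\}/(\C^*)^2,
\]
where $z_j$ and $w_j$ have weights $(p_j,1)$ and $(-p_j,1)$. Let $E$ and $H$ be the classes of the characters $(1,0)$ and $(0,1)$. Then $[\omega]=\pi H$, and the line bundles $L_n$ on $X$ have $[\alpha]=2\pi nE$ with $n\in\mathbb{Z}$. The class $E$ comes from $Z$, so $H^2E=E^3=0$. The $z_j$ have no common zero, so $\prod(H+p_jE)=0$. Hence $HE^2=-H^3/s$.

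On any curve, some $z_j$ and some $w_j$ are not identically zero. Thus $|E\cdot C|\leq H\cdot C/p_1$, with equality on the curve $z_2=z_3=w_1=0$. The affine quadric is factorial, so every surface is cut out by one bihomogeneous polynomial. Its class $aH+bE$ therefore has $|b|\leq p_3a$, with equality for $z_3=0$. Substituting in \eqref{eq:T},
\[
T(L_n)=4n^2\Big(\max\Big\{\frac1{3p_1^2},\frac{3p_3^2}{s^2}\Big\}-\frac1s\Big).
\]
For $n\neq0$ this vanishes only when $p=(1,1,1)$, which is the Aloff--Wallach space.

Take $r=1$, as in \cite{LO}. For $p=(1,1,2)$ we get $T(L_n)=28n^2/25$, so the circle exists on no non-trivial line bundle. For $p=(a,a+1,a+2)$ with $a$ odd, $T(L_n)\to0$ as $a\to\infty$. So for each fixed $n$, the circle exists on infinitely many of these spaces.
\end{example}

\section{The mirror volume}\label{sec:5}

\begin{proof}[Proof of Theorem \ref{thm:C}]
We first recall the pointwise normal form of a solution (cf.\ \cite{KY1}). The vector $v=*(f\wedge\psi)=\frac16*f^3$ lies in the kernel of $f$. So $f-\frac13\iota_v\varphi$ lies in $\mathfrak{g}_2$ and annihilates $v$. Conjugating it into a maximal torus, which we take to fix $v$, we get
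\[
f=\lambda_1e^{23}+\lambda_2e^{45}+\lambda_3e^{67},\qquad\iota_{e_1}\varphi=e^{23}+e^{45}+e^{67},\qquad\sigma_1=\sigma_3 .
\]
The function $\sigma_2$ in the theorem is then $\sigma_2(\lambda)$, and $V=|1-\sigma_2|\geq1$. By continuity, either $\Theta=0$ everywhere or $|\Theta|=\pi$ everywhere. Write $f=da$ with $a$ coclosed. By \eqref{eq:stokes},
\begin{equation}\label{eq:int}
\|\curl a\|^2=\int_X\sigma_1^2,\qquad2\langle a,\curl a\rangle=\int_X\sigma_2 .
\end{equation}

Suppose that $|\Theta|=\pi$. Concavity of $\log\cos$ gives $V\geq8$, with equality exactly when $|\lambda_j|=\sqrt3$ for all $j$. If $V\equiv8$, then $\sigma_1^2=27=3\sigma_2$. So \eqref{eq:int} gives $\langle\curl a,(\curl-6)a\rangle=0$. By Lemma \ref{lem:curl}, $a\in\cK$, and $6|a|=3\sqrt3$. Conversely, $f=\sqrt3\,\omega$ has $V=8$.

Suppose that $\Theta=0$, and put $\tau=-\sigma_2=V-1$. This vanishes only where $f=0$. The polynomial with roots $\lambda_j$ has non-negative discriminant, which says that $y=\sigma_1^2$ satisfies
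\[
R(y)=4\tau^3+(\tau^2-18\tau-27)y-4y^2\geq0 .
\]
If $0<\tau<27/5$, then $R(0)>0$ and $R(\tau)=\tau(\tau+1)(5\tau-27)<0$. Since $R$ is concave, it follows that $\sigma_1^2<\tau$. So if $\max V<32/5$ and $f\not\equiv0$, then $\int_X(\sigma_1^2+\sigma_2)<0$. But by \eqref{eq:int} this integral equals $\langle\curl a,(\curl+2)a\rangle$, which is non-negative by Lemma \ref{lem:curl}.

Finally, $f=\sqrt{3/20}\,d\eta_1$ has $\lambda=\sqrt{3/5}\,(-5,1,1)$ with respect to $\varphi^{np}$. These numbers are unchanged by rescaling, and they give $V=32/5$.
\end{proof}

\end{document}
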